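\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Cov}{\operatorname{Cov}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{coro}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\newtheorem*{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{rems}[lem]{Remarks}

\begin{document}
\parindent=0mm
\parskip=2mm

\title{A short proof of the quenched central limit theorem\\
for products of toral automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\tau_1,\tau_2,\dots$ be automorphisms of $\TT^d$ drawn independently from a
strongly irreducible set of matrices. We give a short proof of the central limit
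theorem of Conze, Le Borgne and Roger for the sums
$\sum_{k=1}^n f(\tau_k\cdots\tau_1x)$, for almost every choice of the sequence
$(\tau_k)$. It consists in replacing Fourier coefficients by their moduli and
then differentiating a characteristic function. It applies to every bounded
measurable $f$ and gives the rate $n^{-1/2}\log^3n$. The original statement also
asserts that the variance is always positive. This can fail, and we determine
exactly when.
\end{abstract}

\section*{Introduction}

When measure preserving maps are composed at random, the ergodic sums of a
function depend both on the starting point and on the sequence of maps. A limit
theorem is called ``quenched'' if it holds for almost every fixed sequence, the
starting point being the only random element. The summands are then not
stationary, and one needs information on their dependence along the individual
sequence.

We consider the torus $\TT^d$, $d\ge2$, with its Lebesgue measure $\lambda$. A
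matrix $A\in GL(d,\ZZ)$ defines the automorphism $\tau_A:x\mapsto A^tx\bmod 1$.
Let $\mu$ be a probability on $GL(d,\ZZ)$ with support $\cA$, let
$\omega=(A_k)_{k\ge1}$ have law $\PP=\mu^{\otimes\NN}$, and put
\[
S_n(x)=S_n(\omega,f)(x)=\sum_{k=1}^n f(\tau_{A_k}\cdots\tau_{A_1}x).
\]
Conze, Le Borgne and Roger \cite{CLR} obtained a quenched CLT, with the rate
$n^{-1/40}$, when $\cA$ is finite, proximal and totally irreducible and $f$ is
H\"older or is the centered indicator function of a regular set. They use
Koml\'os's multiplicative systems and deep estimates on products of random
matrices.

A second approach goes through the diagonal action on $\TT^d\times\TT^d$. Ayyer,
Liverani and Stenlund \cite{ALS} used it for positive $2\times2$ matrices. One
proves an averaged CLT with a rate for this action by perturbation of operators,
deduces the quenched CLT along a sparse sequence of times by a second moment
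estimate, and interpolates between these times. The work closest to ours is the
note of Conze and Le Borgne \cite{CL}, which gives a quenched CLT in $L^p$,
$p>2$, whenever the diagonal action has a spectral gap. DeWitt and Dolgopyat
\cite{DD} give a general form of this approach for volume preserving
diffeomorphisms. Other criteria, based on multiple correlations, are in
\cite{HS} and \cite{Au}.

We say that $\cA$ is \emph{strongly irreducible} if it leaves invariant no finite
union of nonzero proper subspaces of $\RR^d$. This is part of the total
irreducibility assumed in \cite{CLR}. We shall need neither proximality nor
finiteness of $\cA$. Let $\Phi$ be the standard normal distribution function.

\begin{mainthm}
Let $\cA$ be strongly irreducible, and let $f$ be a real, bounded, measurable
function on $\TT^d$ with integral zero.

{\rm a)} There is a number $\sigma(f)\ge0$ such that
$n^{-1/2}\|S_n(\omega,f)\|_2\to\sigma(f)$ for $\PP$-almost every $\omega$.

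{\rm b)} If $\sigma(f)>0$, there is a constant $C$ such that, for $\PP$-almost
every $\omega$ and all $n\ge n_0(\omega)$,
\[
\sup_{y\in\RR}\Big|\lambda\Big\{\frac{S_n(\omega,f)}{\sigma(f)\sqrt n}\le y\Big\}
-\Phi(y)\Big|\le C\,\frac{\log^3n}{\sqrt n}.
\]

{\rm c)} We have $\sigma(f)=0$ if and only if there is $h\in L^2(\TT^d)$ with
$f=h-h\circ\tau_A$ for all $A\in\cA$. This never happens for $f=1_E-\lambda(E)$
with $0<\lambda(E)<1$. It happens for no $f\ne0$ if the group $\Gamma_0$ generated
by the matrices $A^{-1}B$, $A,B\in\cA$, has no finite orbit in
$\ZZ^d\setminus\{0\}$. If $\Gamma_0$ has such an orbit, it happens for some
nonzero trigonometric polynomial.
\end{mainthm}

This contains the main theorem of \cite{CLR}, except for one clause which is
false as printed there, namely that $\sigma(f)>0$ for \emph{every} nonzero
centered H\"older function. A counterexample is given in Remarks~\ref{rems}, and
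c) is the exact replacement for that clause.

The simplification comes from one inequality. Let $u^\sharp$ be obtained from $u$
by deleting its mean and replacing its Fourier coefficients by their moduli.
Since an automorphism permutes the characters,
\[
|\Cov(u,w\circ\tau_B)|\le\int u^\sharp\cdot(w^\sharp\circ\tau_B)\,d\lambda .
\]
There is no absolute value on the right, so the average over $B$ is controlled by
the spectral gap on $L^2(\TT^d)$. No regularity is required, so $u$ and $w$ may
be functions of the whole past and the whole future of the orbit. For a typical
$\omega$, the summands can then be handled as if they were $m$-dependent, with
$m$ of order $\log n$. We need no diagonal action, averaged CLT, perturbation
theory, subsequences, approximation of $f$, or estimates on random matrix
products. The spectral gap is proved below. Beyond elementary analysis, we quote
only the inequalities of Esseen and Hoeffding.

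The individual tools are classical. The inequality above is a case of Herz's
majorization principle \cite{He}, and the differential inequality for the
characteristic function is the method of Stein \cite{St} and Tikhomirov \cite{Ti}
(see also \cite{Bo}). The spectral gap goes back to Furman and Shalom \cite{FS};
the proof we give is that of Conze and Guivarc'h \cite[Proposition 2.1]{CG},
based on a lemma of Furstenberg \cite{Fu}. The coboundary criterion in c) appears
in \cite{ALS} for the systems considered there. Our contribution is to use the
majorization to pass directly from the spectral gap to the quenched theorem.

Section~\ref{prelim} contains an estimate of the distance to the normal law for
an arbitrary sum of bounded variables. In Section~\ref{products} we bound the
covariances which occur in this estimate and deduce the theorem. An elementary
lemma is proved in the appendix.

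\tableofcontents

\section{Preliminaries}\label{prelim}

\subsection{A criterion of Stein and Tikhomirov}

{\bf Notations} In this section $\lambda$ may be any probability measure.
Integrals and $L^2$ norms refer to $\lambda$; the symbol $\EE$ is kept for
averages over $\omega$. For complex functions we put
$\Cov(u,w)=\int uw-\int u\int w$, without conjugation. For a real random variable
$W$ we write
\[
\varphi(t)=\int e^{itW},\qquad
\Delta(W)=\sup_{y\in\RR}|\lambda\{W\le y\}-\Phi(y)|.
\]

The function $e^{-t^2/2}$ solves $\varphi'+t\varphi=0$. The next lemma, proved in
the appendix, says that an approximate solution is close to it.

\begin{lem}\label{criterion}
Let $W$ be centered with $\|W\|_2\le2$. Let $0<\gamma\le1/2$ and $T=1/(2\gamma)$.
Suppose that
\[
|\varphi'(t)+t\varphi(t)|\le\gamma t^2|\varphi(t)|+\gamma t+\varepsilon(t)
\qquad(0\le t\le T),
\]
where $\varepsilon\ge0$ and $\int_0^T\varepsilon(t)\,dt\le\gamma$. Then
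$\Delta(W)\le C\gamma\log(1/\gamma)$, with an absolute constant $C$.
\end{lem}

\subsection{Bounding $|\varphi'(t)+t\varphi(t)|$}

Let $X_1,\dots,X_n$ be real centered variables with $|X_k|\le M$, and let $m\ge1$
be an integer. All indices range over $[1,n]$. Put $\xi_k=X_k/\sqrt n$ and
$W=\sum_k\xi_k$. For each $k$ we write $W=W_k^-+N_k+W_k^+$, with
\[
W_k^-=\sum_{j\le k-m}\xi_j,\qquad N_k=\sum_{|j-k|<m}\xi_j,\qquad
W_k^+=\sum_{j\ge k+m}\xi_j .
\]
For $t\ge0$, let $Y_k=\xi_k(1-e^{-itN_k})$. Finally, set
$v=\sum_k\int\xi_kN_k$ and
\begin{equation}\label{eps}
\begin{split}
\varepsilon(t)={}&\sum_k\big|\Cov(e^{itW_k^-},\xi_ke^{itW_k^+})\big|
+\sum_k\big|\Cov(\xi_k,e^{itW_k^+})\big|\\
&+\Big(\sum_{|k-l|\ge3m}\big|\Cov(Y_k,\overline{Y_l})\big|\Big)^{1/2}.
\end{split}
\end{equation}
In each of these covariances, the two arguments are functions of two groups of
variables $X_j$, one of which precedes the other by at least $m$ steps.

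\begin{lem}\label{bound}
For every $t\ge0$,
\[
|\varphi'(t)+t\varphi(t)|\le\frac{2M^3m^2}{\sqrt n}\,t^2|\varphi(t)|
+\Big(|v-1|+\frac{5M^2m^{3/2}}{\sqrt n}\Big)t+\varepsilon(t).
\]
\end{lem}

\begin{proof}
Let $V=\sum_kY_k$. Since
$\xi_ke^{itW}=Y_ke^{itW}+e^{itW_k^-}\xi_ke^{itW_k^+}$, we have
\begin{equation}\label{deriv}
\varphi'(t)=i\varphi(t)\int V+i\Cov(V,e^{itW})
+i\sum_k\int e^{itW_k^-}\xi_ke^{itW_k^+}.
\end{equation}
We take the three terms in turn, using $|\xi_k|\le M/\sqrt n$ and
$|N_k|\le2mM/\sqrt n$.

A) {\it The mean of $V$.} From $|1-e^{-iy}-iy|\le y^2/2$ we get
$|\int V-itv|\le2M^3m^2t^2/\sqrt n$. Hence
\[
\Big|i\varphi(t)\int V+t\varphi(t)\Big|
\le|v-1|\,t+\frac{2M^3m^2}{\sqrt n}\,t^2|\varphi(t)|.
\]

B) {\it The variance of $V$.} We have $|Y_k|\le2mM^2t/n$, and there are at most
$6mn$ pairs $(k,l)$ with $|k-l|<3m$. Therefore
\[
|\Cov(V,e^{itW})|^2\le\Cov(V,\overline V)
\le\frac{24M^4m^3t^2}{n}+\sum_{|k-l|\ge3m}|\Cov(Y_k,\overline{Y_l})|.
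\]
So the second term of (\ref{deriv}) is bounded by $5M^2m^{3/2}t/\sqrt n$ plus the
last term of (\ref{eps}).

C) {\it The remainder.} As $\xi_k$ is centered,
\[
\int e^{itW_k^-}\xi_ke^{itW_k^+}
=\Cov(e^{itW_k^-},\xi_ke^{itW_k^+})+\Cov(\xi_k,e^{itW_k^+})\int e^{itW_k^-}.
\]
So the third term of (\ref{deriv}) is bounded by the first two sums of
(\ref{eps}).
\end{proof}

\section{Independent products in $GL(d,\ZZ)$}\label{products}

From now on $\cA$ is strongly irreducible and $f$ is as in the theorem, with
$|f|\le M$. Constants may depend on $\mu$ and $f$, but not on $\omega$.

{\bf Notations} We write $\chi_p(x)=e^{2\pi i\langle p,x\rangle}$ for
$p\in\ZZ^d$, and $U_Au=u\circ\tau_A$. The operators $U_A$ are unitary on the
space $L^2_0$ of complex centered square integrable functions, and
\[
U_A\chi_p=\chi_{Ap},\qquad U_AU_B=U_{AB}.
\]
With $A_i^j=A_i\cdots A_j$ (the identity if $j<i$), the summands of $S_n$ are
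$X_k=U_{A_1^k}f$. We put $P=\sum_A\mu(A)U_A$, so that $\EE\,U_{A_{j+1}^{j+r}}=P^r$.

\subsection{The spectral gap (reminders)}

The two statements of this subsection are known (\cite{Fu}, \cite{FS},
\cite{CG}). We include their proofs.

\begin{lem}\label{furst}
No probability measure on the projective space ${\bf P}^{d-1}$ is invariant under
all the matrices of $\cA$.
\end{lem}

\begin{proof}
Suppose that $\nu$ is such a measure. We identify a subspace of $\RR^d$ with its
image in ${\bf P}^{d-1}$. Take a subspace of least dimension $r$ among those of
positive measure, and let $a$ be its measure. Distinct subspaces of dimension $r$
meet in a null set, so only finitely many of them have measure $a$. These are
permuted by $\cA$, hence $r=d$. Thus every proper subspace is null.

The semigroup generated by $\cA$ is infinite, since otherwise the orbit of a line
would contradict strong irreducibility. As it consists of integer matrices, it
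contains a sequence $B_n$ with $\|B_n\|\to\infty$ and $B_n/\|B_n\|\to L$. Here
$L\ne0$ and $\det L=0$. In ${\bf P}^{d-1}$ we have $B_n.x\to L.x$ for every $x$
outside the null set $\ker L$. Since $B_n\nu=\nu$, the measure $\nu$ is carried
by the image of $L$. This is a proper subspace, a contradiction.
\end{proof}

\begin{prop}\label{gap}
There are $C$ and $\rho\in(0,1)$ such that $\|P^ru\|_2\le C\rho^r\|u\|_2$ for all
$u\in L^2_0$ and $r\ge0$.
\end{prop}

\begin{proof}
Otherwise the contraction $P$ of $L^2_0$ has a spectral value $z$ of modulus $1$.
Being on the boundary of the spectrum, $z$ is an approximate eigenvalue: there
are unit vectors $u_n\in L^2_0$ with $\|Pu_n-zu_n\|_2\to0$. Then
\[
\sum_A\mu(A)\|U_Au_n-zu_n\|_2^2=2-2\operatorname{Re}\langle Pu_n,zu_n\rangle\to0 .
\]
Consider the probabilities $\nu_n=\sum_{p\ne0}|\hat u_n(p)|^2\delta_{\RR p}$ on
${\bf P}^{d-1}$. For $A\in\cA$, the Cauchy--Schwarz inequality gives, in
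variation norm,
\[
\|A\nu_n-\nu_n\|\le\sum_{p}\Big||\widehat{U_Au_n}(p)|^2-|z\hat u_n(p)|^2\Big|
\le2\|U_Au_n-zu_n\|_2\to0 .
\]
A weak limit point of $(\nu_n)$ contradicts Lemma~\ref{furst}.
\end{proof}

\subsection{Decorrelation of the past and the future}

The following lemma is the main step. Note that the absolute value is inside the
expectation.

\begin{lem}\label{key}
For all $u,w\in L^2(\TT^d)$ and $r\ge0$,
\[
\EE\,\big|\Cov(u,U_{A_1^r}w)\big|\le C\rho^r\|u\|_2\|w\|_2 .
\]
\end{lem}

\begin{proof}
Let $u^\sharp=\sum_{p\ne0}|\hat u(p)|\chi_p$, and define $w^\sharp$ likewise.
These functions are in $L^2_0$, with norms at most $\|u\|_2$ and $\|w\|_2$. For
every $B\in GL(d,\ZZ)$,
\[
|\Cov(u,U_Bw)|=\Big|\sum_{p\ne0}\hat u(-Bp)\hat w(p)\Big|
\le\sum_{p\ne0}|\hat u(-Bp)|\,|\hat w(p)|=\int u^\sharp\,U_Bw^\sharp .
\]
For $B=A_1^r$, the right-hand side has expectation $\int u^\sharp P^rw^\sharp$.
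We conclude by Proposition~\ref{gap}.
\end{proof}

\begin{coro}\label{pastfuture}
Let $u=F(X_1,\dots,X_j)$ and $w=G(X_{j+r},\dots,X_n)$, where $F$ and $G$ are
complex Borel functions bounded by $b$ when their arguments lie in $[-M,M]$. Then
$\EE\,|\Cov(u,w)|\le Cb^2\rho^r$.
\end{coro}

\begin{proof}
Write $u=U_{A_1^j}\tilde u$ and $w=U_{A_1^{j+r}}\tilde w$. The function $\tilde u$
is determined by $A_1,\dots,A_j$. The function
$\tilde w=G(f,U_{A_{j+r+1}}f,\dots,U_{A_{j+r+1}^n}f)$ is determined by
$A_{j+r+1},\dots,A_n$. By invariance of $\lambda$,
\[
\Cov(u,w)=\Cov(\tilde u,U_{A_{j+1}^{j+r}}\tilde w).
\]
Fix all the matrices except $A_{j+1},\dots,A_{j+r}$ and apply Lemma~\ref{key}.
\end{proof}

\subsection{Variance and CLT}

We choose $m=\lceil10\log n/\log(1/\rho)\rceil$, so that $\rho^m\le n^{-10}$, and
we take $n$ so large that $1\le m\le n$. Put
\[
c_{jk}=\int X_jX_k,\qquad Q_n=\sum_{\substack{1\le j,k\le n\\|j-k|<m}}c_{jk},\qquad
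\sigma(f)^2=\|f\|_2^2+2\sum_{r\ge1}\langle f,P^rf\rangle .
\]
The series converges by Proposition~\ref{gap}. The next statement shows that its
sum is nonnegative, and proves part a) of the theorem.

\begin{prop}\label{variance}
Almost surely, $\|S_n\|_2^2-Q_n\to0$ and, for $n$ large enough,
\[
|Q_n-n\sigma(f)^2|\le C\sqrt n\,\log^2n .
\]
\end{prop}

\begin{proof}
For $j\le k$ we have $c_{jk}=\int f\,U_{A_{j+1}^k}f$. By Lemma~\ref{key},
$\EE\,\big|\|S_n\|_2^2-Q_n\big|\le Cn^2\rho^m$. This is summable, which gives the
first assertion. By Proposition~\ref{gap},
\[
\EE\,Q_n=n\|f\|_2^2+2\sum_{r=1}^{m-1}(n-r)\langle f,P^rf\rangle
=n\sigma(f)^2+O(1).
\]
Now write $Q_n=\sum_{j=1}^nZ_j$, with
$Z_j=c_{jj}+2\sum_{j<k<j+m,\ k\le n}c_{jk}$. The variable $Z_j$ is bounded by
$b=2mM^2$ and depends only on $A_{j+1},\dots,A_{j+m-1}$. So each residue class of
$j$ modulo $m$ gives a sum of at most $2n/m$ independent variables.

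Hoeffding's inequality \cite{Ho} states that a sum of $N$ independent variables
bounded by $b$ deviates from its mean by more than $s$ with probability at most
$2\exp(-s^2/(2Nb^2))$. For $s=b\sqrt{12(n/m)\log n}$, this is at most $2n^{-3}$
for each of the $m$ classes. By the Borel--Cantelli lemma, almost surely
$|Q_n-\EE\,Q_n|\le ms\le C\sqrt n\log^2n$ for $n$ large enough.
\end{proof}

We can now prove part b).

\begin{thm}\label{clt}
If $\sigma(f)>0$, then, almost surely, for $n$ large enough,
\[
\Delta\Big(\frac{S_n}{\sigma(f)\sqrt n}\Big)\le C\,\frac{\log^3n}{\sqrt n}.
\]
\end{thm}

\begin{proof}
We may assume that $\sigma(f)=1$. For fixed $\omega$, we apply Lemma~\ref{bound}
to $W=S_n/\sqrt n$; here $v=Q_n/n$. Let $\varepsilon_n(t)$ be the quantity
(\ref{eps}).

The functions occurring in its covariances are bounded by $\max(1,2M)$, for every
$t$. By Corollary~\ref{pastfuture}, each of these covariances has a modulus of
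expectation at most $C\rho^m$. With Jensen's inequality for the square root, this
gives
\[
\EE\,\varepsilon_n(t)\le Cn\rho^m+C(n^2\rho^m)^{1/2}\le Cn^{-4}.
\]
Hence $\PP\big(\int_0^n\varepsilon_n(t)\,dt>1/n\big)\le Cn^{-2}$. By the
Borel--Cantelli lemma and Proposition~\ref{variance}, almost surely, for $n$
large enough,
\[
\int_0^n\varepsilon_n(t)\,dt\le\frac1n,\qquad
|v-1|\le C\,\frac{\log^2n}{\sqrt n},\qquad\|W\|_2\le2 .
\]
Since $m=O(\log n)$, Lemma~\ref{bound} shows that the hypotheses of
Lemma~\ref{criterion} hold with $\gamma=C_1n^{-1/2}\log^2n$, for a suitable
constant $C_1$. The conclusion of that lemma is the required bound.
\end{proof}

\subsection{Vanishing of the variance}

It remains to prove part c).

A) {\it The coboundary criterion.} By Proposition~\ref{gap}, $I-P$ is invertible
on $L^2_0$. The real function $h=\sum_{r\ge0}P^rf$ satisfies $f=h-Ph$, and
\[
\sigma(f)^2=\langle f,2h-f\rangle=\|h\|_2^2-\|Ph\|_2^2
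=\sum_A\mu(A)\|U_Ah-Ph\|_2^2 .
\]
So $\sigma(f)=0$ implies $f=h-U_Ah$ for all $A\in\cA$. Conversely, if these
relations hold for some $h\in L^2$, then $X_k=U_{A_1^k}h-U_{A_1^{k+1}}h$. Hence
$\|S_n\|_2\le2\|h\|_2$ and $\sigma(f)=0$.

B) {\it Indicator functions.} Let $f=1_E-a$ with $a=\lambda(E)\in(0,1)$, and
suppose that $\sigma(f)=0$. With $h$ as in A), the function $w=e^{2\pi ih}$
satisfies $U_Aw=e^{2\pi ia}w$ for all $A\in\cA$. Since $e^{2\pi ia}\ne1$,
integration gives $w\in L^2_0$. But $\|P^rw\|_2=1$ for every $r$, contrary to
Proposition~\ref{gap}.

C) {\it The group $\Gamma_0$.} Suppose that $f\ne0$ and $\sigma(f)=0$. Then
$h\in L^2_0$ is nonzero and $U_Ah=U_Bh$ for all $A,B\in\cA$. So $\hat h$ is
constant on the orbits of $\Gamma_0$. As it is square summable, one of the orbits
in $\ZZ^d\setminus\{0\}$ is finite.

Conversely, given such an orbit $\mathcal O$, put
$h=\sum_{p\in\mathcal O}\cos2\pi\langle p,x\rangle$. Then $U_Ah$ does not depend
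on $A\in\cA$. Thus $f=h-U_Ah=(I-P)h$ is a nonzero trigonometric polynomial with
$\sigma(f)=0$. This completes the proof of the theorem. \qed

\begin{rems}\label{rems}
1) The variance can vanish under all the hypotheses of \cite{CLR}. Take
\[
\cA=\left\{\begin{pmatrix}2&1\\1&1\end{pmatrix},
\begin{pmatrix}2&3\\1&2\end{pmatrix}\right\},\qquad
f(x)=\cos2\pi x_1-\cos2\pi(2x_1+x_2).
\]
Both matrices have a simple dominant eigenvalue, so $\cA$ is proximal. A finite
invariant set of lines would consist of common eigenlines. There are none, the
slopes being $(-1\pm\sqrt5)/2$ for the first matrix and $\pm1/\sqrt3$ for the
second. As $d=2$, $\cA$ is totally irreducible. However, the two matrices have
the same first column, so $f=h-h\circ\tau_A$ for both of them, with
$h=\cos2\pi x_1$. Hence $|S_n|\le2$. This mechanism was already pointed out in a
footnote of \cite[Section 2]{ALS}.

On the other hand, c) gives $\sigma(f)>0$ for all $f\ne0$ if $\cA$ contains the
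identity, or if some $A^{-1}B$ has no root of unity as an eigenvalue.

2) A footnote in \cite{CLR} suggests that irreducibility on $\RR^d$ is enough
when $\cA$ is proximal and the semigroup it generates is a group. This variant
fails too. Let $A$ be the first matrix above, $J$ the rotation by $\pi/2$, and
$\mu$ the uniform measure on $\{A^{\pm1},J^{\pm1}\}$. Since $JAJ^{-1}=A^{-1}$, we
have $A_1^k=A^{a_k}J^{b_k}$, where $(a_k)$ is a martingale with bounded
increments. So, almost surely, the number $R_n$ of distinct matrices among
$A_1^1,\dots,A_1^n$ is $o(n)$. For $f=\cos2\pi x_1$ all the $c_{jk}$ are
nonnegative, and $c_{jk}=1/2$ when $A_1^j=A_1^k$. Therefore
$\|S_n\|_2^2/n\ge n/(2R_n)\to\infty$.

3) The exponent $1/2$ in b) cannot be improved. For a centered indicator
function, $S_n$ takes its values in a translate of $\ZZ$, so the distance to the
normal law is at least $c/\sqrt n$ for some $c>0$.
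\end{rems}

\section{Appendix}

{\bf Proof of Lemma~\ref{criterion}} \ Let $D(t)=\varphi(t)-e^{-t^2/2}$ and
$D^*=\max_{[0,T]}|D|$. Since $D(0)=0$ and $D'+tD=\varphi'+t\varphi$,
\[
D(t)=\int_0^te^{(s^2-t^2)/2}\big(\varphi'(s)+s\varphi(s)\big)\,ds .
\]
For $0\le s\le T$ we have $\gamma s\le1/2$ and $se^{-s^2/2}\le1$, so that
$\gamma s^2|\varphi(s)|\le sD^*/2+\gamma s$. The hypothesis then gives
\[
|\varphi'(s)+s\varphi(s)|\le(D^*/2+2\gamma)\,s+\varepsilon(s).
\]
As $\int_0^tse^{(s^2-t^2)/2}\,ds\le1$, we obtain $D^*\le D^*/2+3\gamma$, that is,
$D^*\le6\gamma$. We also have $|D(t)|\le t\|W\|_2+t\le3t$.

Esseen's inequality \cite[XVI.3, Lemma 2]{Fe} states that, for a centered
variable $W$ and every $T>0$,
\[
\Delta(W)\le\frac2\pi\int_0^T\frac{|D(t)|}{t}\,dt+\frac{24}{\pi\sqrt{2\pi}\,T}.
\]
Splitting the integral at $t=\gamma$, we bound it by
$3\gamma+6\gamma\log(T/\gamma)$. Since $T=1/(2\gamma)$, the lemma follows. \qed

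\end{document}
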